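# A SHORT CONSTRUCTION OF THE SUBTREE PRUNE AND REGRAFT PROCESS

Claude

*Autonomous unpublished manuscript*

Evans and Winter built a Markov process on weighted real trees that moves by pruning and regrafting subtrees and is reversible for the Brownian continuum random tree. We give a short proof of their theorem, with the same state space and the same Dirichlet form. Symmetry of the jump measure comes from an involution on finite trees, square-integrability of the jumps from Hölder continuity, and existence of the process from completeness of the state space. No path decomposition, trimming of trees or compactness criterion for sets of trees is needed. The same estimates show in a few lines that the trivial tree is essentially polar.

**1. Introduction.** Many algorithms in phylogenetics explore a set of trees by repeatedly making a small rearrangement. A common choice is the *subtree prune and regraft* (SPR) move, which severs an edge and plants the detached piece somewhere on the remainder (see, e.g., [4]).

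Evans and Winter [8] constructed a continuum version of the resulting Markov chain. A state is a compact real tree $T$ with a probability measure $\nu$, its *weight*. The tree also carries a $\sigma$-finite *length* measure $\mu$. Pairs $(u,v)$ are selected at rate $\mu\otimes\nu$, and the part of $T$ that $u$ separates from $v$ is moved to $v$. The total rate is typically infinite. The main result of [8], Theorem 7.3 there, says that the Dirichlet form built from these jumps and the law of the continuum random tree belongs to a recurrent symmetric Hunt process. It is Theorem 5.2 below.

The proof in [8], which is the only one we know of, has three substantial steps. We replace each of them.

(i) *Symmetry of the jump measure.* In [8] this comes from a decomposition of the Brownian excursion, proved under Itô's measure by Palm calculus and then transferred to excursions of unit length. We instead sample finitely many leaves. The density of the tree they span depends only on its total length, and an SPR move acts on that tree as an involution that permutes the edge lengths.

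(ii) *Square-integrability of the jumps.* In [8] this uses the decomposition again, together with the series for the law of the maximum of the excursion. We use a deterministic bound in terms of a Hölder constant.

(iii) *Passage from the form to a process.* In [8] compact sets with complements of small capacity are constructed by estimating the lengths of trimmed trees. We show that this step needs nothing about trees: it works on every complete separable metric space.

Beyond textbook facts, we use Aldous' formula for the finite-dimensional distributions of the continuum random tree [2] and the classical theory of regular Dirichlet forms on compact spaces [9]. No result of [8] is assumed. We do not recover the path decomposition or the exact formulae of [8], which have their own interest.

Several ideas are borrowed. The use in (iii) of the distance to the first $n$ points of a dense sequence is due to Röckner and Schmuland [14]. Compactifying the state space of a Dirichlet form is a standard method; see [15] and Section 7.3 of [9]. The metric facts in Section 2 are known from Miermont [12] and Abraham, Delmas and Hoscheit [1], and we prove them to keep the argument self-contained. The identity (4.3) is a version for trees of a formula in Section 3 of [8]. Bounding a jump by the height and mass of the pruned subtree, and the form of the cutoff functions in Section 6, also follow [8].

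Sections 2 and 3 describe the state space and the reference measure. Steps (i) and (ii) are carried out in Section 4 and step (iii) in Section 5. Section 6 reproves Proposition 8.2 of [8], on the polarity of the trivial tree.

Other dynamics that preserve the continuum random tree have been built by different methods. Among them are root growth with regrafting [7] and Rémy's diffusion [6], and the latter paper gives further references.

**2. The space of weighted $\mathbb R$-trees.** A *weighted space* is a compact metric space $X$ with a Borel probability measure $\nu_X$, not necessarily of full support. Let $\mathbf M$ be the set of weighted spaces up to weight-preserving isometry, and let $\mathbf T^{\rm wt}\subset\mathbf M$ consist of those that are $\mathbb R$-trees. Recall (see [5]) that a compact metric space is an $\mathbb R$-tree exactly when it is path-connected and satisfies the four point condition
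$$d(x_1,x_2)+d(x_3,x_4)\le\max\{d(x_1,x_3)+d(x_2,x_4),\ d(x_1,x_4)+d(x_2,x_3)\}.$$
We write $d_{\rm H}$ and $d_{\rm P}$ for the Hausdorff and Prohorov distances.

The distances used in [8] are as follows. An *$\varepsilon$-isometry* is a map that changes distances by at most $\varepsilon$ and whose image is an $\varepsilon$-net. Let $\Delta(X,Y)$ be the infimum of the $\varepsilon>0$ for which there are measurable $\varepsilon$-isometries $f:X\to Y$ and $g:Y\to X$ with
$$d_{\rm P}(f_*\nu_X,\nu_Y)\le\varepsilon,\qquad d_{\rm P}(\nu_X,g_*\nu_Y)\le\varepsilon .$$
The metric $d_{\rm GH^{wt}}(X,Y)$ is the infimum of $\sum_i\Delta(Z_i,Z_{i+1})^{1/4}$ over finite chains from $X$ to $Y$ in $\mathbf T^{\rm wt}$.

It is easier to work with the Gromov–Hausdorff–Prohorov distance
$$D(X,Y):=\inf\{d_{\rm H}(X,Y)\vee d_{\rm P}(\nu_X,\nu_Y)\}.$$
The infimum is over isometric embeddings of $X$ and $Y$ in a common metric space or, equivalently, over pseudometrics on $X\sqcup Y$ that extend both metrics.

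LEMMA 2.1. *The space $(\mathbf M,D)$ is a complete separable metric space, and $\mathbf T^{\rm wt}$ is closed in it.*

PROOF. Two spaces that both contain $Y$ can be glued along $Y$ by setting $d(z,z'):=\inf_{y\in Y}\{d(z,y)+d(y,z')\}$. This gives the triangle inequality.

If $D(X,Y)=0$, take pseudometrics on $X\sqcup Y$ along which $d_{\rm H}$ and $d_{\rm P}$ tend to $0$. They are uniformly bounded and equicontinuous, so a subsequence converges uniformly. Both distances vanish for the limit, and matching points at distance zero gives a weight-preserving isometry. Thus $D$ is a metric.

Finite spaces with rational distances and masses are dense, as one sees by moving the weight to a finite net and perturbing.

Now suppose that $D(X_n,X_{n+1})<2^{-n}$ for all $n$. Glue the spaces successively and complete the union. In the resulting complete separable space, $(X_n)$ is Cauchy for $d_{\rm H}$ and $(\nu_{X_n})$ is Cauchy for $d_{\rm P}$. They converge to a compact set $X$ and a probability measure $\nu$. Each closed $\varepsilon$-neighborhood of $X$ eventually contains $X_n$, so $\nu(X)=1$. This proves completeness.

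If the $X_n$ are $\mathbb R$-trees, then $X$ inherits the four point condition and the existence of midpoints. A compact space with midpoints is geodesic, so $X$ is an $\mathbb R$-tree. $\square$

LEMMA 2.2. *We have $\frac12D\le\Delta\le2D$. Consequently, $D$ and $\Delta$ have the same Lipschitz functions, and $D$ and $d_{\rm GH^{wt}}$ induce the same topology on $\mathbf T^{\rm wt}$.*

PROOF. Note that a Borel map that moves points by at most $\varepsilon$ moves probability measures by at most $\varepsilon$ in $d_{\rm P}$.

Given $f$ and $\varepsilon$ as in the definition of $\Delta$, extend the two metrics to $X\sqcup Y$ by
$$d(x,y):=\inf_{x'\in X}\{d_X(x,x')+\varepsilon+d_Y(f(x'),y)\}.$$
The triangle inequality holds because $f$ changes distances by at most $\varepsilon$. Since $d(x,f(x))=\varepsilon$, both $d_{\rm H}(X,Y)$ and $d_{\rm P}(\nu_X,\nu_Y)$ are at most $2\varepsilon$.

Conversely, embed $X$ and $Y$ so that $d_{\rm H}\vee d_{\rm P}<\varepsilon$. Let $f(x)$ be the first term of a fixed dense sequence in $Y$ at distance less than $\varepsilon$ from $x$. Then $f$ is a measurable $2\varepsilon$-isometry and $d_{\rm P}(f_*\nu_X,\nu_Y)\le2\varepsilon$. Define $g$ in the same way.

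Finally, $D^{1/4}$ satisfies the triangle inequality, so $(D/2)^{1/4}\le d_{\rm GH^{wt}}\le(2D)^{1/4}$. $\square$

**3. Two facts about the continuum random tree.** Let $e$ be a standard Brownian excursion on $[0,1]$ under $\mathbb P$. We write $\mathbb P[\,\cdot\,]$ for expectation, and similarly for integrals against other measures. The pseudometric
$$2e(s)+2e(t)-4\min_{[s\wedge t,\,s\vee t]}e$$
on $[0,1]$ has as its quotient a compact $\mathbb R$-tree $(T,d)$ (see [10]). Let $p:[0,1]\to T$ be the quotient map and $\nu$ the image of Lebesgue measure under $p$. The *continuum random tree* is $(T,d,\nu)$, and $\mathbf P$ denotes its law on $\mathbf T^{\rm wt}$.

The first fact is that
$$K:=\sup_{s\ne t}\frac{d(p(s),p(t))}{|s-t|^{2/5}}$$
has finite moments of all orders. Indeed, $K$ is at most four times the $\frac25$-Hölder constant of $e$. The excursion is distributed as the norm of a three-dimensional Brownian bridge, to which Kolmogorov's criterion applies (Theorems XII.4.2 and I.2.1 of [13]). We discard the null set where $K=\infty$.

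The open ball $B(p(t),r)$ contains $p(s)$ whenever $|s-t|<(r/K)^{5/2}$. Hence
$$\operatorname{diam}T\le K,\qquad \nu(B(x,r))\ge(r/K)^{5/2}\quad\text{for }x\in T,\ 0<r\le K.\tag{3.1}$$
In particular, $\nu$ has full support.

The second fact is Aldous' formula. Given $T$, let $x_1,\dots,x_n$, $n\ge2$, be independent with law $\nu$. Almost surely they span a finite tree with $n$ leaves $x_1,\dots,x_n$ whose other vertices have degree 3. This tree is described by its *shape*, a combinatorial tree with leaves labeled $1,\dots,n$, and by the vector $\ell$ of its $2n-3$ edge lengths. With respect to counting measure on shapes times Lebesgue measure on lengths, it has density
$$|\ell|\exp(-|\ell|^2/2),\qquad |\ell|:=\text{the sum of the edge lengths}.\tag{3.2}$$
See Lemma 21 and Corollary 22 of [2], Section 2 of [10], or Section 4.3 of [3]. (The first two sources take the root $p(0)$ as one of the leaves. Their version with $n+1$ leaves shows that $p(0)$ and $x_n$ may be interchanged, which gives the version above.)

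**4. The jump measure.** The *length measure* $\mu$ of a compact $\mathbb R$-tree $T$ is the $\sigma$-finite measure that is carried by the union of the open arcs $]a,b[$ and restricts to Lebesgue measure on each of them. For $u,v\in T$ put
$$S:=\{w\in T:u\in\,]v,w[\,\},\qquad m:=\nu(S),\qquad h:=\sup_{w\in S}d(u,w).$$
For $u\ne v$, the set $S$ is the union of the components of $T\setminus\{u\}$ that do not contain $v$.

The SPR move produces the weighted tree $\Theta(T,u,v):=(T,d',\nu)$, where $d'$ agrees with $d$ on $S$ and on $T\setminus S$, and
$$d'(x,y):=d(x,u)+d(v,y),\qquad x\in S,\ y\notin S.$$
The *jump measure* $J$ on $\mathbf T^{\rm wt}\times\mathbf T^{\rm wt}$ is given by
$$J[F]:=\mathbb P\left[\iint\mu(du)\,\nu(dv)\,F\big(T,\Theta(T,u,v)\big)\right].\tag{4.1}$$
The measurability implicit here is checked in the proof of Lemma 4.2.

Let $T$ be the continuum random tree. If $w\in S$, then the ball $B(w,d(u,w))$ is connected and misses $u$, so it lies in $S$. Therefore (3.1) gives
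$$m\ge(h/K)^{5/2}>0\qquad\text{whenever }S\neq\varnothing.\tag{4.2}$$
The set $S$ is nonempty if $u\ne v$ and $u$ lies in an open arc, hence for $\mu\otimes\nu$-almost every $(u,v)$. Since $w\in S$ means that $u\in\,]v,w[$, Tonelli's theorem yields, for Borel $G\ge0$,
$$\iint\mu(du)\,\nu(dv)\,G(u,v)=\iint\nu(dv)\,\nu(dw)\int_{]v,w[}\mu(du)\,\frac{G(u,v)}{m(u,v)}.\tag{4.3}$$
Both lemmas of this section start from this identity.

LEMMA 4.1. *Almost surely,*
$$\iint\mu(du)\,\nu(dv)\,D\big(T,\Theta(T,u,v)\big)^2\le2K^3+K.$$
*In particular, $J[D^2]<\infty$.*

PROOF. Attach to $T$ a second copy of $S\cup\{u\}$ by identifying its point $u$ with $v$. The resulting tree contains both $T$ and $\Theta(T,u,v)$. They are within Hausdorff distance $h$, and their weights differ by moving a mass $m$. Thus $D(T,\Theta(T,u,v))\le h\vee m$.

If $u\in\,]v,w[$, then $h\ge d(u,w)$, and so by (4.2)
$$\frac{(h\vee m)^2}{m}\le\frac{h^2}{m}+1\le K^{5/2}h^{-1/2}+1\le K^{5/2}d(u,w)^{-1/2}+1.$$
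The arc $]v,w[$ has length at most $K$, so the integral of the right-hand side along it is at most $2K^3+K$. Now apply (4.3). $\square$

LEMMA 4.2. *The measure $J$ is symmetric.*

PROOF. Let $t_1,t_2,\dots$ be independent and uniform on $[0,1]$, independent of $e$, and put $x_i:=p(t_i)$. Take the product of the law of $(e,t_1,t_2,\dots)$ with Lebesgue measure $dr$, and let $\mathbb Q$ be its restriction to $\{0<r<d(x_1,x_2)\}$. This is a finite measure, of mass at most $\mathbb P[K]$.

Set $v:=x_1$, let $u$ be the point of $]x_1,x_2[$ at distance $r$ from $x_1$, and write $T':=\Theta(T,u,v)$. By (4.3),
$$J[F]=\mathbb Q\big[F(T,T')/m\big].$$
It therefore suffices to show that $(T,T',m)$ and $(T',T,m)$ have the same law under $\mathbb Q$.

*Reduction to finite trees.* Give $\{x_2,\dots,x_n\}$ its empirical measure. Let $T_n,T_n'\in\mathbf M$ be this set with the metrics $d$ and $d'$, respectively, and let $m_n$ be the empirical mass of $S$. The triple $(T_n,T_n',m_n)$ is a Borel function of $r$ and the distances $d(x_i,x_j)$, $i,j\le n$.

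The weight $\nu$ has full support for $d'$ as well as for $d$. To see this, let $C$ be the component of $v$ in $T\setminus\{u\}$. The sets $S$ and $C$ are $d$-open, $u$ is in the closure of $C$, and the two metrics agree on $S$ and on $T\setminus S=C\cup\{u\}$. So every $d'$-ball contains a nonempty $d$-open set.

Fix $(e,t_1,t_2,r)$. Almost surely, for both metrics, the sequence $x_3,x_4,\dots$ is dense and its empirical measures converge weakly to $\nu$. Also $m_n\to m$ by the law of large numbers. Thus $(T_n,T_n',m_n)\to(T,T',m)$ almost surely, and for bounded continuous $H$ on $\mathbf M\times\mathbf M\times[0,1]$,
$$H(T,T',m)=\lim_{n\to\infty}\int H(T_n,T_n',m_n)\,dt_3\cdots dt_n .$$
This shows that $(T,T',m)$ is a Borel function of $(e,t_1,t_2,r)$, which through (4.3) justifies (4.1). By bounded convergence it also shows that
$$\mathbb Q[H(T,T',m)]=\lim_{n\to\infty}\mathbb Q[H(T_n,T_n',m_n)].$$
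It remains to prove that $(T_n,T_n',m_n)$ and $(T_n',T_n,m_n)$ have the same law for each $n$.

*An involution.* Let $R$ be the tree spanned by $x_1,\dots,x_n$, with $u$ added as a vertex and labeled $*$. Almost everywhere, $*$ has degree 2 and lies on the path from leaf 1 to leaf 2. Call a shape with such an extra vertex a *marked shape*. It has $2n-2$ edges.

A marked shape amounts to a shape together with a choice of an edge on the path from 1 to 2. Placing $*$ at position $a$ on an edge of length $b$ creates edges of lengths $a$ and $b-a$. The map $(a,b)\mapsto(a,b-a)$ has Jacobian 1, and the total length is unchanged. By (3.2), the law of $R$ under $\mathbb Q$ therefore has density
$$|\ell|\exp(-|\ell|^2/2)\tag{4.4}$$
with respect to counting measure on marked shapes times Lebesgue measure on $]0,\infty[^{\,2n-2}$.

Define $\Phi(R)$ as follows. Of the two edges at $*$, take the one that leads toward leaf 2. Detach it from $*$, along with everything beyond it, and attach it to leaf 1. The old leaf 1 now has degree 2 and the old $*$ is a leaf. Exchange their labels.

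The result again has a marked shape, and repeating the operation restores $R$. So $\Phi$ permutes the marked shapes, while every edge keeps its length. By (4.4), $R$ and $\Phi(R)$ have the same law.

Finally, $T_n$ is the space of leaves $2,\dots,n$ of $R$, and $T_n'$ is the space of leaves $2,\dots,n$ of $\Phi(R)$. The number $m_n$ is the proportion of these leaves that $*$ separates from leaf 1, and it is the same in $R$ and $\Phi(R)$. Replacing $R$ by $\Phi(R)$ thus turns $(T_n,T_n',m_n)$ into $(T_n',T_n,m_n)$. $\square$

**5. From the Dirichlet form to the process.** For a Dirichlet form $(\mathcal E,\mathcal D(\mathcal E))$ on $L^2(\pi)$, write $\mathcal E_1(f):=\mathcal E(f,f)+\pi[f^2]$. The capacity of an open set $U$ is
$$\operatorname{Cap}(U):=\inf\{\mathcal E_1(f):f\in\mathcal D(\mathcal E),\ f\ge1\ \pi\text{-a.e. on }U\}.$$
The capacity of any other set is the infimum over its open supersets. Capacity is countably subadditive.

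We use the following results from [9]. Let $\pi$ be a probability measure of full support on a compact metric space. Suppose that the form is *regular*: the continuous functions in $\mathcal D(\mathcal E)$ are $\mathcal E_1$-dense in $\mathcal D(\mathcal E)$ and uniformly dense among all continuous functions.

(a) The form is that of a $\pi$-symmetric Hunt process (Theorem 7.2.1).

(b) Every set of capacity zero lies in a $\pi$-null Borel set $N$ whose complement is *invariant*: from any starting point outside $N$, almost surely neither the process nor its left limits ever visit $N$ (Theorems 4.2.1 and 4.1.1).

(c) A Hunt process remains a Hunt process when it is restricted to an invariant Borel set, or when further states are added as traps (Appendix A.2).

(d) If $1\in\mathcal D(\mathcal E)$ and $\mathcal E(1,1)=0$, then the process is recurrent (Theorem 1.6.3).

PROPOSITION 5.1. *Let $(E,D)$ be a complete separable metric space with a Borel probability measure $\pi$. Let $J$ be a symmetric Borel measure on $E\times E$ such that $J[D^2\wedge1]<\infty$, and such that $J(N\times E)=0$ whenever $\pi(N)=0$. On the space $\mathcal L$ of bounded Lipschitz functions put*
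$$\mathcal E(f,g):=\int J(dx,dy)\,(f(y)-f(x))(g(y)-g(x)).\tag{5.1}$$
*Then $(\mathcal E,\mathcal L)$ is closable in $L^2(\pi)$, and its closure is the Dirichlet form of a recurrent $\pi$-symmetric Hunt process on $E$. From $\pi$-almost every starting point, this process almost surely avoids any given set of capacity zero.*

PROOF. Replacing $D$ by $D\wedge1$ changes neither $\mathcal L$, the topology nor completeness, so assume that $D\le1$.

*The form.* Both marginals of $J$ vanish on $\pi$-null sets, so (5.1) respects equality $\pi$-a.e. Suppose that $f_n\in\mathcal L$ tend to $0$ in $L^2(\pi)$ and that the functions $f_n(y)-f_n(x)$ converge in $L^2(J)$. Along a subsequence $f_n\to0$ $\pi$-a.e., so the limit in $L^2(J)$ is $0$. This is closability.

The space $\mathcal L$ is dense in $L^2(\pi)$, and the map $f\mapsto(0\vee f)\wedge1$ preserves $\mathcal L$ and does not increase $\mathcal E(f,f)$. Hence the closure $(\mathcal E,\mathcal D(\mathcal E))$ is a Dirichlet form (Theorem 3.1.1 of [9]).

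By dominated convergence, for uniformly bounded functions $f_n$ with a common Lipschitz constant,
$$f_n\to f\text{ pointwise}\quad\Longrightarrow\quad\mathcal E_1(f_n-f)\to0.\tag{5.2}$$
Fix a dense sequence $(a_i)$ in $E$ and put
$$g_i:=D(\cdot,a_i),\qquad q_n:=g_1\wedge\dots\wedge g_n .$$
The $q_n$ are 1-Lipschitz and decrease to $0$, so $\mathcal E_1(q_n)\to0$.

*A compactification.* The map $x\mapsto(g_i(x))_{i\ge1}$ is a homeomorphism of $E$ onto a subset of $[0,1]^{\mathbb N}$, and we identify $E$ with that subset. Let $E_0\subseteq E$ be the support of $\pi$, and let $\bar E$ be the closure of $E_0$ in the cube. We claim that
$$E_0=\{z\in\bar E:\inf_iz_i=0\}.\tag{5.3}$$
The inclusion $\subseteq$ holds because $(a_i)$ is dense. Conversely, let $y_k\in E_0$ converge in the cube to a point $z$ with $\inf_iz_i=0$. For every $i$ we have $\limsup_{k,l}D(y_k,y_l)\le2z_i$, so $(y_k)$ is Cauchy. By completeness it has a limit in the closed set $E_0$, and that limit must be $z$.

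Thus $E_0$ is a Borel subset of the compact space $\bar E$. We may regard $\pi$ as a measure of full support on $\bar E$, and $\mathcal E$ as a form on $L^2(\bar E,\pi)$.

*Regularity.* The functions $\varphi(g_1,\dots,g_n)$, with $n\ge1$ and $\varphi$ Lipschitz, belong to $\mathcal L$ and extend continuously to the cube. By the Stone–Weierstrass theorem they are uniformly dense in $C(\bar E)$. If $f\in\mathcal L$ has Lipschitz constant $c$, then McShane's functions [11]
$$f_n:=\min_{i\le n}\{f(a_i)+c\,g_i\}$$
are of this type. They are $c$-Lipschitz and satisfy $f\le f_n\le f+2c\,q_n$, so $\mathcal E_1(f_n-f)\to0$ by (5.2). The form is therefore regular on $\bar E$, and (a) provides a Hunt process there.

*Removing the added points.* For $\varepsilon>0$ and any $n$, the set $\{z\in\bar E:\inf_iz_i>\varepsilon\}$ lies in the open set $\{z\in\bar E:z_1\wedge\dots\wedge z_n>\varepsilon\}$. The capacity of the latter is at most $\varepsilon^{-2}\mathcal E_1(q_n)$, which tends to $0$. By (5.3) and countable subadditivity, $\operatorname{Cap}(\bar E\setminus E_0)=0$.

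Choose $N\supseteq\bar E\setminus E_0$ as in (b). Restrict the process to $\bar E\setminus N\subseteq E$ and make all other points of $E$ traps. By (c) this gives a Hunt process on $E$. Only a $\pi$-null set of starting points has been affected, so the semigroup on $L^2(\pi)$, and with it the Dirichlet form, is unchanged. Recurrence follows from (d).

For the last assertion, note that each open subset of $E$ has the same trace on $E_0$ as some open subset of $\bar E$, and the two have equal capacity. So if $A$ has capacity zero in $E$, then $A\cap E_0$ has capacity zero in $\bar E$, and (b) applies. $\square$

We return to trees. As in [8], let $\mathcal L$ be the space of bounded functions $f$ on $\mathbf T^{\rm wt}$ for which $|f(T)-f(T')|\le c\,\Delta(T,T')$ for some constant $c$. Define $\mathcal E$ by (5.1), with the jump measure $J$ of (4.1).

THEOREM 5.2 (Evans and Winter). *The form $(\mathcal E,\mathcal L)$ is closable in $L^2(\mathbf T^{\rm wt},\mathbf P)$, and its closure $(\mathcal E,\mathcal D(\mathcal E))$ is the Dirichlet form of a recurrent $\mathbf P$-symmetric Hunt process on $(\mathbf T^{\rm wt},d_{\rm GH^{wt}})$.*

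PROOF. By Lemma 2.2, using the metric $D$ changes neither the topology nor $\mathcal L$. By Lemma 2.1, $(\mathbf T^{\rm wt},D)$ is complete and separable. The measure $J$ integrates $D^2$ by Lemma 4.1 and is symmetric by Lemma 4.2. Its first marginal vanishes on $\mathbf P$-null sets by (4.1). Apply Proposition 5.1. $\square$

**6. Polarity of the trivial tree.** Let $\mathbf A\subset\mathbf T^{\rm wt}$ be the set of trees whose weight is a point mass, that is, those with $\iint d(x,y)\,\nu(dx)\nu(dy)=0$. It contains the one-point tree.

PROPOSITION 6.1. *The set $\mathbf A$ has capacity zero. Hence, from $\mathbf P$-almost every starting point, the process almost surely never visits $\mathbf A$.*

PROOF. For $0<\varepsilon\le\frac14$ put $\mathbf W:=\{T:D(T,\mathbf A)<2\varepsilon\}$. A tree in $\mathbf W$ has a subset of diameter at most $4\varepsilon$ and weight at least $1-2\varepsilon\ge\frac12$. Four sampled points all fall in this subset with probability at least $\frac1{16}$, and then they span a tree of length at most $12\varepsilon$. There are three shapes with four leaves, each with five edges, so (3.2) gives
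$$\tfrac1{16}\,\mathbf P(\mathbf W)\le3\,(12\varepsilon)^6 .$$

The function $f_\varepsilon:=(2-D(\cdot,\mathbf A)/\varepsilon)_+$ is $\varepsilon^{-1}$-Lipschitz, vanishes off $\mathbf W$, and is at least 1 on a neighborhood of $\mathbf A$. By Lemmas 4.2 and 4.1 and the Cauchy–Schwarz inequality,
$$\mathcal E(f_\varepsilon,f_\varepsilon)\le\frac2{\varepsilon^2}\,\mathbb P\big[(2K^3+K)\mathbf 1\{T\in\mathbf W\}\big]\le\frac2{\varepsilon^2}\,\mathbb P\big[(2K^3+K)^2\big]^{1/2}\,\mathbf P(\mathbf W)^{1/2}=O(\varepsilon).$$
Also $\mathbf P[f_\varepsilon^2]\le4\mathbf P(\mathbf W)$. Thus $\operatorname{Cap}(\mathbf A)\le\mathcal E_1(f_\varepsilon)\to0$ as $\varepsilon\downarrow0$. The second assertion follows from Proposition 5.1. $\square$
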